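\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\let\leq\leqslant
\let\geq\geqslant
\let\nleq\nleqslant

\begin{document}

\title{Forests and independence in the representation problem for Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
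We determine which countable forests are prime spectra of Heyting algebras. This solves the countable case of a problem of Fornasiere and Moraschini. The criterion is order-theoretic, and every forest that meets it is the spectrum of a countable locally finite Heyting algebra. We also show that no criterion of this kind extends past the countable case: there is a tree with $\aleph_1$ points that is the spectrum of a Heyting algebra if and only if the continuum hypothesis holds. The same is true of a poset of depth two, both for Heyting algebras and for commutative rings. Likewise, there is a profinite Heyting algebra that is a profinite completion if and only if the continuum hypothesis holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{prime spectrum} of a bounded distributive lattice is the set of its prime filters, ordered by inclusion. A poset isomorphic to such a spectrum is called \emph{representable}. Gr\"atzer \cite[Problem 34]{Gr} asked for an order-theoretic description of these posets. Kaplansky \cite[pp.~5--7]{Ka} considered the same question for the prime ideals of commutative rings, and by Hochster's theorem \cite{Ho} the two questions have the same answer. The representable posets are the inverse limits of finite posets \cite{Jo,Sp}, and also the posets that carry a Priestley topology \cite{Pr}. Neither description says how to recognize them from their order.

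Kaplansky observed two necessary conditions: nonempty chains have infima and suprema, and every nontrivial interval contains a gap. These do not suffice in general \cite{LO}. They do suffice for chains \cite{Ba,Le}, and Lewis \cite{Le} showed that they suffice for \emph{forests}, the posets whose principal downsets are chains, and for their order duals.

In 1985 Esakia \cite[Appendix A.5]{Es} asked which posets are spectra of Heyting algebras. They are called \emph{Esakia representable}. G.~Bezhanishvili, N.~Bezhanishvili, Moraschini and Stronkowski \cite{BBMS} used this notion to determine the varieties of Heyting algebras in which every profinite algebra is a profinite completion. They proved that diamond systems of bounded depth are Esakia representable, and asked for a description of all Esakia representable posets of finite depth. Fornasiere and Moraschini \cite{FM} then showed that Lewis's theorem remains true for Heyting algebras in the case of order duals of forests, and in the case of forests without infinite descending chains. For arbitrary forests it fails, by an example from \cite{BM}, and the description of the Esakia representable forests was left open in \cite{FM}.

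Our main result solves this problem for countable forests (Theorem~\ref{thm:main}). The points strictly above a point $x$ of a forest fall into connected components, which we call the \emph{directions} at $x$. The difficulty comes from directions with no least element. We prove that a countable forest is Esakia representable exactly when nonempty chains have infima and suprema and three further conditions hold. First, each point has at most one rootless direction. Second, a chain that leaves rootless directions does so along a well-ordered set of points. Third, every finite tree that occurs beside a rootless direction also occurs in side branches of that direction, arbitrarily far down. Here ``occurs'' has to take account of how many directions there are at each point.

Our second result shows that the restriction to countable posets cannot be dropped (Theorem~\ref{thm:CH}). We describe a tree and a poset of depth two, each with $\aleph_1$ points, which are Esakia representable if and only if the continuum hypothesis (CH) holds. The second poset is also the spectrum of a commutative ring if and only if CH holds. So we do not characterize uncountable forests, or posets of finite depth. What we prove about them is that neither the problem of \cite{FM}, nor that of \cite{BBMS}, nor that of Gr\"atzer and Kaplansky can be answered in full by a criterion that is preserved under forcing.

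The necessity of our conditions rests on the fact that countable compact spaces are scattered. We combine it with the selection of maximal points in clopen sets, a method familiar from Fine \cite{Fi}. The special role of branching goes back to the logics of Gabbay and de Jongh \cite{GJ}. Sufficiency is the harder part. We first treat forests in which a rootless direction is never accompanied by another direction. These can have any cardinality, and we obtain an extension of the theorem of \cite{FM} on well-ordered forests (Theorem~\ref{thm:plain}). A general countable forest is turned into one of this kind by adding auxiliary points, which are then removed by an infinite sequence of corrections. The main task is to show that the corrections create no new points in the limit. The independence results use a cardinality obstruction; one in a similar spirit was used by Adams and van der Zypen \cite{AZ} for a different purpose.

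\section{Esakia spaces and forests}

\subsection{Esakia duality}
For a subset $A$ of a poset, $\up A$ and $\dn A$ denote the upset and the downset that it generates. A map $f$ between posets is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$. A poset is \emph{complete} if each nonempty chain has an infimum and a supremum. It has \emph{enough gaps} if for all $x<y$ there are $a,s$ with $x\leq a<s\leq y$ and $s$ an immediate successor of $a$. A \emph{successor} is a point that is an immediate successor of some point.

A \emph{Priestley space} is a compact ordered space in which, whenever $x\nleq y$, some clopen upset contains $x$ and not $y$. Its order is closed, and so are its principal upsets and downsets. An \emph{Esakia space} is a Stone space with a partial order such that principal upsets are closed and $\dn U$ is clopen for each clopen $U$. Every Esakia space is a Priestley space. By Priestley and Esakia dualities \cite{Pr,Es}, a poset is representable (Esakia representable) if and only if some topology makes it a Priestley (Esakia) space. The corresponding algebra consists of the clopen upsets.

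We use the following standard facts; see \cite[Ch.~3]{Es} and \cite[Sec.~2]{BBMS}.

\begin{Proposition}\label{prop:facts}
Let $X$ be an Esakia space.
\begin{enumerate}[\normalfont(i)]
\item The downset of an open set is open, and the closure of an upset is an upset.
\item Each point of a closed set $C$ lies below a maximal point of $C$.
\item A closed upset of $X$ is an Esakia space, and its algebra is a quotient of that of $X$.
\item $X$ is complete, and the infimum of a nonempty chain lies in its closure.
\end{enumerate}
\end{Proposition}

For the last assertion, note that a point common to the closures of the sets $C\cap\dn c$, for $c$ in a chain $C$, is the infimum of $C$. An inverse limit of finite posets and p-morphisms is an Esakia space, since it is dual to a direct limit of finite Heyting algebras. That algebra is locally finite, and it is countable if the inverse system is.

We write $\cc=2^{\aleph_0}$. A space is \emph{scattered} if each nonempty subspace has an isolated point. Every compact Hausdorff space with fewer than $\cc$ points is scattered.

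\subsection{Directions in forests}
A \emph{tree} is a forest with a least element, its \emph{root}. Maximal points are called \emph{leaves}. Let $X$ be a complete forest. Then each point lies below a leaf, each connected component is a tree, and any two points $y,z$ of a component have a meet $y\wedge z$. If $X$ is countable, it has enough gaps, because a complete dense chain with more than one point is uncountable. Note also that
\begin{equation}\label{eq:succ}
\text{a successor below the supremum of a nonempty chain is below a member of the chain.}
\end{equation}

Two points $y,z>x$ lie in the same \emph{direction} at $x$ if $y\wedge z>x$. Each direction is a downward directed upset. Either it has the form $\up u$ for an immediate successor $u$ of $x$, or it has no least element. In the second case we call it \emph{rootless}, and $x$ is the infimum of the chain $(x,c]$ for each $c$ in the direction.

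\begin{Definition}
Let $X$ be a complete forest.
\begin{enumerate}[\normalfont(i)]
\item A point is \emph{singular} if it has a rootless direction, and \emph{regular} otherwise.
\item A point $x$ \emph{hides} $y$ if $x<y$ and some rootless direction at $x$ does not contain $y$.
\item A finite tree $Q$ is \emph{realized} in $A\subseteq X$ if there is an order embedding $e\colon Q\to A$ with the following property. Whenever $q\in Q$ has at least three immediate successors, $e(q)$ is regular and $e$ sends these successors into pairwise different directions at $e(q)$.
\end{enumerate}
\end{Definition}

Our main result reads as follows.

\begin{Theorem}\label{thm:main}
A countable forest $X$ is Esakia representable if and only if it satisfies the following conditions.
\begin{enumerate}[\normalfont(F1)]
\item $X$ is complete.
\item No point has two rootless directions.
\item There is no infinite sequence $x_0,x_1,\dots$ such that $x_{n+1}$ hides $x_n$ for every $n$.
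\item Let $D$ be a rootless direction at $x$ and let $c\in D$. Every finite tree that is realized in another direction at $x$ is realized in $\{y\in D: y\text{ is incomparable with }c\}$.
\end{enumerate}
In this case $X$ is the spectrum of a countable locally finite Heyting algebra.
\end{Theorem}

Necessity is proved in Section~\ref{sec:nec} and sufficiency in Section~\ref{sec:suff}. Example~\ref{ex:indep} shows that none of (F2)--(F4) is redundant.

\section{Plain forests}\label{sec:plain}

We call a complete forest \emph{plain} if each singular point has just one direction. In a plain forest, the meet of two incomparable points is regular, and so is each point with an immediate successor. Here we prove a theorem that holds in every cardinality.

\begin{Theorem}\label{thm:plain}
Every plain forest with enough gaps is Esakia representable.
\end{Theorem}

A complete forest without infinite descending chains has no singular points, so this contains the theorem of \cite{FM} on well-ordered forests.

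Let $Y$ be a complete tree and $Q\subseteq Y$ a nonempty finite set closed under meets. For $y\in Y$ put
\[
m_Q(y)=\max\{y\wedge q:q\in Q\}\quad\text{and}\quad n_Q(y)=\min\big(Q\cap\up m_Q(y)\big).
\]
Given a map $\lambda$ that sends each $q\in Q$ to a maximal point of $Q$ above $q$, the \emph{projection} $\rho\colon Y\to Q$ is defined by
\[
\rho(y)=\begin{cases} n_Q(y)&\text{if }y\in\dn Q,\\ \lambda(n_Q(y))&\text{otherwise.}\end{cases}
\]

\begin{Lemma}\label{lem:proj}
The projection $\rho$ is a p-morphism that fixes $Q$ pointwise. It is constant on $\up y$ for each $y\notin\dn Q$.
\end{Lemma}

\begin{proof}
Clearly $\rho$ fixes $Q$. If $y\notin\dn Q$, then $m_Q$ is constant on $\up y$, so $\rho$ sends $\up y$ to a single maximal point of $Q$. If $y\in\dn Q$ and $z\geq y$, then $\rho(z)\geq m_Q(z)\geq y$. Hence $\rho[\up y]=Q\cap\up y=Q\cap\up\rho(y)$.
\end{proof}

From now until the proof of Theorem~\ref{thm:plain}, $Y$ is a plain tree with enough gaps. Well-order its leaves, and let $\ell(y)$ be the first leaf above $y$. Then
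\begin{equation}\label{eq:ell}
y\leq z\leq\ell(y)\ \text{ implies }\ \ell(z)=\ell(y).
\end{equation}
A \emph{skeleton} of $Y$ is a nonempty finite set of regular points that is closed under meets and under $\ell$. For a skeleton $F$, let $\rho_F$ be the projection with $\lambda=\ell$.

\begin{Proposition}\label{prop:skel}
Every finite set of regular points is contained in a skeleton. The skeletons, with the maps $\rho_F\colon F'\to F$ for $F\subseteq F'$, form an inverse system, and $y\mapsto(\rho_F(y))_F$ is an order isomorphism from $Y$ onto its limit.
\end{Proposition}

\begin{proof}
Meets of regular points are regular. So for the first assertion it suffices to consider a nonempty finite set $G$ of regular points closed under meets. The meet closure of $G\cup\ell[G]$ consists of the points $w=g_1'\wedge g_2'$, where $g_i\in G$ and $g_i'\in\{g_i,\ell(g_i)\}$. If $w\geq g_i$ for some $i$, then $\ell(w)=\ell(g_i)$ by \eqref{eq:ell}. Otherwise $w=g_1\wedge g_2\in G$. Thus this closure is a skeleton. The rest follows from three claims.

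\begin{Claim}
If $F\subseteq F'$ are skeletons, then $\rho_F\circ\rho_{F'}=\rho_F$.
\end{Claim}

\begin{proof}
If $y\in\dn F$, then $y\leq\rho_{F'}(y)\leq\rho_F(y)$, and we apply the monotone map $\rho_F$. Let $y\notin\dn F$ and $m=m_{F'}(y)$. If $m\notin\dn F$, then $\rho_F$ is constant on $\up m$, which contains $y$ and $\rho_{F'}(y)$.

Suppose that $m\in\dn F$. Then $y\notin\dn F'$ and $m_F(y)=m$. Writing $q=n_F(y)$ and $q'=n_{F'}(y)$, we have $m\leq q'\leq q$, $\rho_F(y)=\ell(q)$ and $\rho_{F'}(y)=\ell(q')$. If $q\leq\ell(q')$, then $\ell(q')=\ell(q)\in F$ and we are done. Otherwise, as all points of $F$ above $m$ are above $q$, we get $\ell(q')\notin\dn F$ and $m_F(\ell(q'))=\ell(q')\wedge q\in[m,q]$. Hence $\rho_F(\ell(q'))=\ell(q)$.
\end{proof}

\begin{Claim}\label{cl:sep}
If $y\nleq z$, then $\rho_F(y)\nleq\rho_F(z)$ for all sufficiently large skeletons $F$.
\end{Claim}

\begin{proof}
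Let $F$ contain $\ell(y)$ and $\ell(z)$, so that $\rho_F(y)\geq y$ and $\rho_F(z)\geq z$. If $y$ and $z$ are incomparable, so are their images. If $z<y$, choose $a\in[z,y)$ with an immediate successor, and let $F$ also contain $a$. Then $\rho_F(z)\leq a<\rho_F(y)$.
\end{proof}

\begin{Claim}
Each point $(q_F)_F$ of the inverse limit comes from a point of $Y$.
\end{Claim}

\begin{proof}
Take an ultrafilter $\mathcal U$ on $Y$ that contains all the sets $\rho_F^{-1}(q_F)$. Let $p$ be the supremum of the chain $\{y:\up y\in\mathcal U\}$. By \eqref{eq:succ}, a successor $s$ satisfies $s\leq p$ if and only if $\up s\in\mathcal U$.

Let $F$ be a skeleton containing $\ell(p)$, and let $\Sigma$ be the finite set of points of $\dn F$ that are immediate successors of points of $F$. Since the points of $F$ are regular, $n_F(y)$ depends only on $\Sigma\cap\dn y$. Indeed, it is $\min F$ if this set is empty, and it is $n_F(s)$ if this set has greatest element $s$. Now $\Sigma\cap\dn y=\Sigma\cap\dn p$ for $\mathcal U$-almost all $y$, so $q_F$ is $n_F(p)$ or $\ell(n_F(p))$. These points are $\rho_F(p)$ and $\ell(p)=\rho_F(\ell(p))$, respectively. Hence one of $p$ and $\ell(p)$ projects to $q_F$ for cofinally many $F$, and therefore for all $F$.
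\end{proof}

This proves the proposition.
\end{proof}

We give $Y$ the topology of the inverse limit, which makes it an Esakia space. By compactness, each continuous map from $Y$ to a finite discrete space factors through $\rho_F$ for all sufficiently large $F$.

\begin{Lemma}\label{lem:clopen}
Let $a\in Y$ be a regular point that is not a leaf.
\begin{enumerate}[\normalfont(i)]
\item The set $\dn a$ is clopen.
\item If $s$ is an immediate successor of $a$ and $s\nleq\ell(a)$, then $\up s$ is clopen.
\end{enumerate}
Moreover, if $Q$ is a nonempty finite set of regular points closed under meets, there is a continuous p-morphism $Y\to Q$ that fixes $Q$ pointwise.
\end{Lemma}

\begin{proof}
(i): If $a\in F$, then $\rho_F(y)\leq a$ if and only if $y\leq a$, because points outside $\dn F$ are sent to leaves.

(ii): Let $F$ contain $a$ and $\ell(s)$. We check that $\rho_F(y)\geq s$ if and only if $y\geq s$. If $y\geq s$, then $\rho_F(y)\geq m_F(y)\geq s$. Suppose that $y\not\geq s$. Then $n_F(y)\not\geq s$, for otherwise $m_F(y)\leq a$ and so $n_F(y)\leq a$. Also $\ell(n_F(y))\not\geq s$, for otherwise $n_F(y)\leq a\leq\ell(n_F(y))$, and \eqref{eq:ell} gives $\ell(a)\geq s$.

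For the last assertion, take a skeleton $F\supseteq Q$ and compose $\rho_F$ with a projection of the finite tree $F$ onto $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Adding a new root $r$ below a nonempty plain forest $X$ with enough gaps gives a plain tree $Y$ with enough gaps, in which $r$ is regular. By Lemma~\ref{lem:clopen}(i), $X=Y\sm\dn r$ is a closed upset of the Esakia space $Y$.
\end{proof}

\section{Forbidden configurations}\label{sec:nec}

We now prove the ``only if'' part of Theorem~\ref{thm:main}, in a slightly stronger form.

\begin{Theorem}\label{thm:nec}
Every Esakia representable forest with fewer than $\cc$ points satisfies \textup{(F1)--(F4)}.
\end{Theorem}

Throughout this section, $X$ is a scattered Esakia space whose underlying poset is a forest. It is complete by Proposition~\ref{prop:facts}(iv).

\begin{Lemma}\label{lem:closure}
\begin{enumerate}[\normalfont(i)]
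\item If $D$ is a rootless direction at $x$, then $\up x\subseteq\cl(D)$.
\item If $p$ is regular, then $\up p\sm\{p\}$ is closed.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The point $x$ is the infimum of a chain in $D$, so it belongs to $\cl(D)$, which is an upset.

(ii): Let $K=\up p\sm\{p\}$. As $\up p$ is closed, it suffices to refute $p\in\cl(K)$. Suppose that this holds, and let $E$ be a direction at $p$. Since $E$ is a principal upset, it is closed, so $p\in\cl(K\sm E)$. This closure is an upset, whence $E\subseteq\cl(K\sm E)$. Thus the nonempty set $K$ has no isolated point, a contradiction.
\end{proof}

The next proposition is the reason for the definition of a realization.

\begin{Proposition}\label{prop:open}
For each finite tree $Q$, the set $O(Q)=\{z\in X: Q\text{ is realized in }\up z\}$ is open.
\end{Proposition}

\begin{proof}
We use induction on the size of $Q$. If $Q$ is a singleton, then $O(Q)=X$. Otherwise let $r_1,\dots,r_k$ be the immediate successors of the root $r$ of $Q$, and put $Q_i=\up r_i$. Let $e$ be a realization of $Q$ in $X$, and write $p=e(r)$ and $p_i=e(r_i)$. Since $O(Q)$ is a downset and downsets of open sets are open, it suffices to find a neighbourhood of $p$ inside $O(Q)$.

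By the induction hypothesis and Priestley separation, there are clopen neighbourhoods $O_i\subseteq O(Q_i)$ of the points $p_i$ such that $p\notin O_i$ and $O_j\cap\dn O_i=\emptyset$ for $i\neq j$.

Suppose first that $k\leq2$. Each $z\in\bigcap_i\dn O_i\sm\bigcup_iO_i$ lies strictly below pairwise incomparable points $y_i\in O_i$. Together with realizations of the $Q_i$ in $\up y_i$, the point $z$ gives a realization of $Q$. So this set is the required neighbourhood.

Now let $k\geq3$. Then $p$ is regular, so $K=\up p\sm\{p\}$ is compact by Lemma~\ref{lem:closure}(ii). The $p_i$ lie in different directions at $p$, so $K\cap\dn p_i\cap\dn p_j=\emptyset$ for $i\neq j$. Moreover, $\dn p_i$ is the intersection of the sets $\dn O$, where $O$ ranges over the clopen neighbourhoods of $p_i$. By compactness, we may shrink the $O_i$ so that $K$ is disjoint from
\[
B=\bigcup_{i\neq j}(\dn O_i\cap\dn O_j).
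\]
Put $N=\bigcap_i\dn O_i$. As $B\cap\up p=\{p\}\subseteq N$, the set $N'=N\sm\dn(B\sm N)$ is a clopen neighbourhood of $p$.

Let $z\in N'$, and let $p'$ be a maximal point of the closed set $N\cap\up z$. Since $N$ is open, Lemma~\ref{lem:closure}(i) shows that $p'$ is regular. Choose $y_i\in O_i\cap\up p'$. Then $y_i\neq p'$, because $p'\in\dn O_j$ for $j\neq i$. If two of the $y_i$ were in the same direction at $p'$, their meet would be a point of $B$ strictly above $p'$. By maximality it would lie in $B\sm N$, contrary to $z\in N'$. Hence $p'$ and realizations of the $Q_i$ in $\up y_i$ give a realization of $Q$ in $\up z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
An Esakia topology on the forest is scattered, so the results above apply. We already have (F1).

If $D$ and $D'$ are distinct rootless directions at one point, each is contained in the closure of the other by Lemma~\ref{lem:closure}(i). Then $D\cup D'$ has no isolated point. This proves (F2).

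Suppose that $x_{n+1}$ hides $x_n$ for all $n$. For $n\geq1$, let $D_n$ be the rootless direction at $x_n$. Then $D_n\subseteq\up x_n\subseteq\cl(D_{n+1})$ and $D_n\cap D_{n+1}=\emptyset$. So $\bigcup_{n\geq1}D_n$ has no isolated point. This proves (F3).

Finally, let $x,D,c$ be as in (F4), and let $u$ be the least point of a realization of $Q$ in another direction at $x$. By Proposition~\ref{prop:open}, the set $O(Q)\sm(\up c\cup\dn c)$ is an open neighbourhood of $u$. Since $u\in\cl(D)$, it contains some $z\in D$. Then $Q$ is realized in $\up z$, and all points of $\up z$ lie in $D$ and are incomparable with $c$.
\end{proof}

\section{Topologies for countable forests}\label{sec:suff}

The other half of Theorem~\ref{thm:main} comes from the following result.

\begin{Proposition}\label{prop:suff}
Every countable tree satisfying \textup{(F1)--(F4)} is isomorphic to the inverse limit of a sequence of finite trees and p-morphisms.
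\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is given by Theorem~\ref{thm:nec}. Conversely, let $X$ be a countable forest satisfying (F1)--(F4), and add a new root $r$. This point is regular, so the resulting tree still satisfies the four conditions. By Proposition~\ref{prop:suff}, it is the Esakia space of a countable locally finite Heyting algebra. By Lemma~\ref{lem:closure}(ii), $X=\up r\sm\{r\}$ is a closed upset. Hence $X$ is the spectrum of a quotient of that algebra.
\end{proof}

It remains to prove Proposition~\ref{prop:suff}. Fix a countable tree $X$ satisfying (F1)--(F4). If $X$ has no singular points, Proposition~\ref{prop:skel} applies to a cofinal sequence of skeletons. So we assume that it has some. We write $D_x$ for the rootless direction at a singular point $x$ of $X$.

\subsection{An auxiliary plain tree}
For each singular $x\in X$, assign distinct positive integers $j(u)$ to the immediate successors $u$ of $x$. Add \emph{auxiliary points} $x^0,x^1,\dots$ \emph{over} $x$, ordered as
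\begin{equation}\label{eq:fibre}
x<\dots<x^2<x^1<x^0.
\end{equation}
We place $D_x$ above $x^0$, and we attach each $\up u$ at $x^{j(u)}$.

Formally, let $Y$ consist of $X$ and all the auxiliary points. Let $\pi\colon Y\to X$ fix $X$ and send $x^i$ to $x$. If $\pi(y)=\pi(y')$, then $y$ and $y'$ are compared by \eqref{eq:fibre}. Otherwise $y<y'$ if and only if $\pi(y)<\pi(y')$ and one of the following holds:
\begin{itemize}
\item $y\in X$;
\item $y=x^i$ and $\pi(y')\in D_x$;
\item $y=x^i$ and $\pi(y')\geq u$ for an immediate successor $u$ of $x$ in $X$ with $j(u)\leq i$.
\end{itemize}
Then $Y$ is a countable tree with $X$ as a subposet, $\pi$ is monotone, and $\pi(y)\leq y$ for all $y$. From now on $\up$, $\dn$, meets and intervals are computed in $Y$, and $\up_X$ is computed in $X$.

\begin{Lemma}
The tree $Y$ is plain and has enough gaps.
\end{Lemma}

\begin{proof}
Let $C\subseteq Y$ be a nonempty chain and $p$ the supremum of $\pi[C]$ in $X$. If $p\in\pi[C]$, then $C$ has a greatest element by \eqref{eq:fibre}. Otherwise $p$ is the supremum of $C$ in $Y$. The infimum of $C$ is the supremum of its lower bounds. So $Y$ is complete and, being countable, has enough gaps.

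If $z$ is regular in $X$, its directions in $Y$ are the preimages under $\pi$ of its directions in $X$, and they have the same roots. If $x$ is singular in $X$, then each of $x$ and $x^0$ has one direction in $Y$, which is rootless. For $i\geq1$, the directions at $x^i$ are $\up x^{i-1}$ and, if $i=j(u)$, also $\up u$. Hence $Y$ is plain.
\end{proof}

We equip $Y$ with the map $\ell$, the skeletons and the topology of Section~\ref{sec:plain}. Condition (F4) enters the proof only through the next lemma.

\begin{Lemma}\label{lem:copy}
Let $x$ be singular in $X$, let $u$ be an immediate successor of $x$ in $X$, and let $d\in D_x$. For each nonempty finite $Q\subseteq\up u$ closed under meets, there is a set $Q'\cong Q$ of regular points of $Y$ that is closed under meets, and whose points are all above $x^0$ and incomparable with $d$.
\end{Lemma}

\begin{proof}
We first prove the following by induction on size. If $Q\subseteq Y$ is finite and closed under meets, with least element $q$, then $Q$ is realized in the subset $\up_X\pi(q)$ of $X$, and even in $D_t$ when $t=\pi(q)$ is singular in $X$. Let $q_1,\dots,q_k$ be the immediate successors of $q$ in $Q$, and put $Q_i=Q\cap\up q_i$. The $q_i$ lie in different directions at $q$.

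If $\pi(q)$ is regular in $X$, then $q=\pi(q)$, and the points $\pi(q_i)$ lie in different directions at $q$ in $X$. We realize each $Q_i$ in $\up_X\pi(q_i)$ and add $q$ as the root.

Suppose that $t=\pi(q)$ is singular in $X$, so that $k\leq2$. Each $Q_i$ is realized in $D_t$. This is the induction hypothesis if $\pi(q_i)\in\{t\}\cup D_t$, and otherwise it follows from the induction hypothesis and (F4). If $k=2$, one of the $\pi(q_i)$, say $\pi(q_2)$, lies in a direction at $t$ other than $D_t$. By (F4), we can then realize $Q_2$ among the points of $D_t$ incomparable with the root of the realization of $Q_1$. In all cases, we add as the root a point of $D_t$ strictly below the points used so far. This completes the induction.

Now let $Q$ be as in the statement. It is realized in $\up_Xu$. By (F4), it has a realization $e$ among the points of $D_x$ incomparable with $d$. Define $e'\colon Q\to Y$ as follows:
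\begin{itemize}
\item if $q$ is maximal in $Q$, let $e'(q)=\ell(e(q))$;
\item if $q$ has one immediate successor $q_1$, let $e'(q)$ be a point of $[e(q),e(q_1))$ that has an immediate successor in $Y$;
\item if $q$ has two immediate successors $q_1,q_2$, let $e'(q)=e(q_1)\wedge e(q_2)$;
\item if $q$ has at least three immediate successors, let $e'(q)=e(q)$.
\end{itemize}
Each $e'(q)$ is regular in $Y$ and lies above $e(q)$. The immediate successors of $q$ are sent into different directions at $e'(q)$. So $Q'=e'[Q]$ is as required.
\end{proof}

\subsection{Corrections}
A \emph{window} at a singular point $x\in X$ is a set $W=D_x\sm\up_Xc$, where $c\in D_x$ is a successor in $X$. We call $c$ its \emph{bound}. A window is closed under suprema of nonempty chains in $X$, by \eqref{eq:succ}. It also has the property that
\begin{equation}\label{eq:convex}
y\in X,\ w\in W\text{ and }x<y\leq w\ \text{ imply }\ y\in W.
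\end{equation}

The next lemma lets points of a window take over the role that the auxiliary points over $x$ play in a given skeleton.

\begin{Lemma}\label{lem:correct}
Let $x$ be singular in $X$, let $A\subseteq X$ be finite, and let $F$ be a skeleton of $Y$ containing $x^1$ and $\ell(x^0)$. There are a window $W$ at $x$ with $W\cap A=\emptyset$ and a continuous map $f\colon Y\to Y$ such that:
\begin{enumerate}[\normalfont(i)]
\item $\rho_F\circ f\colon Y\to F$ is a p-morphism;
\item $f(x^0)=x$, and $f(x^j)=x$ whenever $x^j\in F$;
\item if $f(y)\neq y$, then either $y$ is an auxiliary point over $x$ and $f(y)=x$, or else $\pi(y)\in W$ and $\pi(f(y))\in\up_Xx\sm D_x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w_1>\dots>w_k$ be the auxiliary points over $x$ that belong to $F$. If $w_i=x^{j(u)}$ for an immediate successor $u$ of $x$ in $X$, put $Q_i=F\cap\up u$. Otherwise put $Q_i=\emptyset$. Let $q=\rho_F(x^0)$, so that $x^0<q\leq\ell(x^0)$. Since $F$ contains $\ell(x^0)$ and is closed under meets, it meets such a set $\up u$ only if it contains $x^{j(u)}$. Therefore $\rho_F(x)=w_k$ and
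\begin{equation}\label{eq:cone}
F\cap\up w_i=\{w_1,\dots,w_i\}\cup Q_1\cup\dots\cup Q_i\cup(F\cap\up q).
\end{equation}

As $D_x$ is rootless and downward directed, and $X$ has enough gaps, there is $c\in D_x$ that is a successor in $X$ and lies below $q$ and below all points of $A\cap D_x$. Let $W$ be the window at $x$ with bound $c$. Then $W\cap A=\emptyset$.

We choose regular points $a_1>\dots>a_k$ in $(x^0,c)$ as follows. Put $a_0=c$. Given $a_{i-1}$, let $d=\pi(a_{i-1})\in D_x$. If $Q_i=\emptyset$, let $a_i$ be any regular point of $(x^0,d)$, and put $Z_i=\emptyset$. Otherwise take $Q_i'\cong Q_i$ from Lemma~\ref{lem:copy} for this $d$, and let $z$ be its least element. Put $a_i=z\wedge d$ and $Z_i=\up s$, where $s$ is the immediate successor of $a_i$ below $z$. Since $\ell(a_i)=\ell(x^0)\geq d$, we have $s\nleq\ell(a_i)$. By Lemma~\ref{lem:clopen}, $Z_i$ is clopen and there is a continuous p-morphism $Y\to Q_i'$ fixing $Q_i'$. Restricting it to $Z_i\supseteq Q_i'$ and using $Q_i'\cong Q_i$, we obtain a continuous surjective p-morphism $g_i\colon Z_i\to Q_i$.

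Put $S_i=(a_{i+1},a_i]$ for $i<k$, and $S_k=[w_k,a_k]$. These sets are clopen by Lemma~\ref{lem:clopen}(i). The sets $S_i$ and $Z_i$ are pairwise disjoint, and their union $M$ is contained in $\up w_k\sm\up c$. Define
\[
f(y)=\begin{cases}
w_i&\text{if }y\in S_i\text{ and }i<k,\\
x&\text{if }y\in S_k,\\
g_i(y)&\text{if }y\in Z_i,\\
y&\text{if }y\notin M.
\end{cases}
\]
Then $f$ is continuous and satisfies (ii) and (iii).

To prove (i), let $g=\rho_F\circ f$. Thus $g$ is $w_i$ on $S_i$ for every $i\leq k$, it is $g_i$ on $Z_i$, and it is $\rho_F$ outside $M$. We must show that $g[\up y]=F\cap\up g(y)$ for all $y$. This is clear if $\up y\cap M=\emptyset$. It holds for $y\in Z_i$ because $Q_i$ is an upset of $F$. The remaining points lie below $a_1$.

Suppose that $y\in S_i$. The part of $\up y$ inside $M$ consists of $S_1,\dots,S_{i-1}$, a nonempty part of $S_i$, and $Z_1,\dots,Z_i$. Its image is $\{w_1,\dots,w_i\}\cup Q_1\cup\dots\cup Q_i$. The part of $\up y$ outside $M$ contains $F\cap\up q$, which $g$ fixes. If $i<k$, this part is contained in $\up x^0$, so $g$ maps it into $F\cap\up q$. If $i=k$, it is contained in $\up w_k$, so $g$ maps it into $F\cap\up w_k$. In both cases \eqref{eq:cone} gives $g[\up y]=F\cap\up w_i$.

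Finally, suppose that $y<w_k$. By the previous case, $g[\up w_k]=\rho_F[\up w_k]$. Since $g=\rho_F$ outside $\up w_k$, we get $g[\up y]=\rho_F[\up y]=F\cap\up g(y)$.
\end{proof}

\subsection{The inverse limit}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Enumerate $X$ as $p_0,p_1,\dots$, and the skeletons of $Y$ as $G_0,G_1,\dots$. Let $t_0,t_1,\dots$ list the singular points of $X$, each of them infinitely often. We construct skeletons $F_0\subseteq F_1\subseteq\cdots$ such that $F_n$ contains $G_n$, $t_n^1$ and $\ell(t_n^0)$. We write $\rho_n$ for $\rho_{F_n}$.

Let $F_0$ be any such skeleton. Given $F_n$, apply Lemma~\ref{lem:correct} to $t_n$ and $F_n$, with $A$ consisting of $p_0,\dots,p_n$ and the bounds of the windows chosen earlier. We obtain a window $W_n$ and a map $f_n$. As $\rho_n\circ f_n$ is continuous, we can take $F_{n+1}$ so large that
\begin{equation}\label{eq:square}
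\rho_n\circ f_n=h_n\circ\rho_{n+1}
\end{equation}
for some $h_n\colon F_{n+1}\to F_n$. Since $\rho_n\circ f_n$ is a p-morphism and $\rho_{n+1}$ is a surjective p-morphism, $h_n$ is a p-morphism. Let $Z$ be the inverse limit of the finite trees $F_n$ along the maps $h_n$. We show that $X\cong Z$.

Call a sequence $(y_n)$ in $Y$ a \emph{thread} if $f_n(y_{n+1})=y_n$ for all $n$. By construction,
\begin{equation}\label{eq:finite}
\text{each point of $X$ belongs to only finitely many of the windows $W_n$.}
\end{equation}
So each $z\in X$ is fixed by almost all $f_n$, and there is a unique thread $(y_n)$ that is eventually equal to $z$. By \eqref{eq:square}, the sequence $\varphi(z)=(\rho_n(y_n))_n$ belongs to $Z$. Since the $h_n$ are monotone, $\varphi(z)\leq\varphi(z')$ holds if and only if $\rho_n(z)\leq\rho_n(z')$ for all large $n$. By Claim~\ref{cl:sep}, this is equivalent to $z\leq z'$. Thus $\varphi\colon X\to Z$ is an order embedding.

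Let $(q_n)\in Z$. For each $n$, consider the set of sequences $(y_m)\in Y^\NN$ such that $\rho_n(y_n)=q_n$ and $f_m(y_{m+1})=y_m$ for all $m<n$. These sets are closed and nonempty, and they decrease by \eqref{eq:square}. By compactness, there is a thread $(y_n)$ with $\rho_n(y_n)=q_n$ for all $n$. So $\varphi$ is surjective once we know that every thread is eventually equal to a point of $X$.

Fix a thread $(y_n)$. By Lemma~\ref{lem:correct}(iii), for each $n$ one of the following holds:
\begin{enumerate}[\normalfont(a)]
\item $y_{n+1}=y_n$;
\item $y_n=t_n$, and $y_{n+1}$ is an auxiliary point over $t_n$;
\item $\pi(y_n)\in\up_Xt_n\sm D_{t_n}$ and $\pi(y_{n+1})\in W_n$.
\end{enumerate}

\begin{Claim}\label{cl:hydra}
Case \textup{(c)} occurs only finitely often.
\end{Claim}

\begin{proof}
Suppose that it occurs exactly at $n_0<n_1<\cdots$. Put $x_i=t_{n_i}$, $z_i=\pi(y_{n_i})$ and $V_i=W_{n_i}$, and let $c_i$ be the bound of $V_i$. In cases (a) and (b) the value of $\pi$ does not change. Hence, for all $i$,
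\[
x_i\leq z_i,\qquad z_i\notin D_{x_i},\qquad z_{i+1}\in V_i\subseteq D_{x_i}.
\]

We first observe that
\begin{equation}\label{eq:step}
\text{if $m>i$, $z_m\in V_i$ and $x_m>x_i$, then $x_m\in V_i$ and $z_{m+1}\in V_i$.}
\end{equation}
Indeed, $x_m\in V_i$ by \eqref{eq:convex}, and so $z_{m+1}\in D_{x_i}$. Suppose that $z_{m+1}\geq c_i$. Then $c_i$ is comparable with $x_m$, and $x_m\in V_i$ gives $x_m<c_i\leq z_{m+1}$. By \eqref{eq:convex} again, $c_i\in V_m$. But $V_m$ was chosen to avoid the earlier bounds. This proves \eqref{eq:step}.

Call $i$ \emph{stable} if $x_m>x_i$ for all $m>i$. In that case, \eqref{eq:step} and induction give $x_m\in V_i$ for all $m>i$.

Suppose that $i$ is not stable, and let $k>i$ be least such that $x_k>x_i$ fails. By \eqref{eq:step} and induction, $z_k\in V_i\subseteq D_{x_i}$. Both $x_i$ and $x_k$ lie below $z_k$, so $x_k\leq x_i$. As $z_k\notin D_{x_k}$, we have $x_k\neq x_i$. Hence $x_i$ lies in the same direction at $x_k$ as $z_k$, and this direction is not $D_{x_k}$. Thus $x_k$ hides $x_i$.

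By (F3), repeating this passage from $i$ to $k$ must end at a stable index. So there are infinitely many stable indices. The corresponding points $x_i$ form an increasing chain; let $p$ be its supremum in $X$. For each stable $i$, a final segment of the chain lies in $V_i$, and hence $p\in V_i$. This contradicts \eqref{eq:finite}.
\end{proof}

By Claim~\ref{cl:hydra}, there is $N$ such that (a) or (b) holds for all $n\geq N$. Suppose that $y_n$ is an auxiliary point over some $x$, for some $n\geq N$. Then (b) does not apply at $n$, and by induction $y_m=y_n$ for all $m\geq n$. But there is $m\geq n$ such that $t_m=x$ and $y_n\in F_m\cup\{x^0\}$. By Lemma~\ref{lem:correct}(ii), $y_m=f_m(y_{m+1})=x$, a contradiction. So $y_n\in X$ for all $n\geq N$. Hence (a) holds for all $n\geq N$, and the thread is eventually equal to a point of $X$.
\end{proof}

\section{Uncountable posets}\label{sec:CH}

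A Heyting algebra is \emph{profinite} if it is an inverse limit of finite ones. The \emph{profinite completion} of a Heyting algebra is the inverse limit of its finite quotients. A poset is \emph{image-finite} if its principal upsets are finite, and $\Up(X)$ denotes the Heyting algebra of all upsets of $X$. We need three facts from \cite[Cor.~2.16 and Thm.~2.20]{BBMS}.
\begin{itemize}
\item If $X$ is image-finite, then $\Up(X)$ is profinite.
\item If $X$ is the set of points with finite upsets in an Esakia space, then $\Up(X)$ is a profinite completion.
\item If the principal upsets of $X$ have bounded finite size, then $\Up(X)$ is a profinite completion if and only if $X$ is Esakia representable.
\end{itemize}

We define three posets for each cardinal $\kappa\geq1$. Let $B_n$ be the full binary tree of height $n$, and identify it with the upset of one of the two immediate successors of the root of $B_{n+1}$. Let $B=\bigcup_nB_n$, which has no least element. The tree $T_\kappa$ consists of $\kappa$ disjoint copies of $B$ above a new root.

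Next, order $\kappa\times\ZZ$ by letting $(\xi,n)<(\xi,n\pm1)$ for even $n$. For $i<4$, put $C_i=\kappa\times(i+4\ZZ)$.
\begin{itemize}
\item The poset $P_\kappa$ is obtained by adding two points $b_i,b_i'$ for each $i<4$. They lie above all of $C_i$ if $i$ is even, and below all of $C_i$ if $i$ is odd. Its chains have at most two elements.
\item The poset $R_\kappa$ is obtained by adding instead four maximal points $m_0,\dots,m_3$. Here $C_1$ lies below $m_0,m_1$; $C_3$ lies below $m_1,m_2$; $C_0$ lies below $m_0,m_1,m_2$; and $C_2$ lies below all four. Its principal upsets have at most seven elements.
\end{itemize}

\begin{Theorem}\label{thm:CH}
For $\kappa=\aleph_1$, each of the following is equivalent to \textup{CH}.
\begin{enumerate}[\normalfont(i)]
\item The tree $T_\kappa$ is Esakia representable.
\item The poset $P_\kappa$ is Esakia representable.
\item The poset $P_\kappa$ is the prime spectrum of a commutative ring, or equivalently of a bounded distributive lattice.
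\item The profinite Heyting algebra $\Up(R_\kappa)$ is a profinite completion.
\end{enumerate}
\end{Theorem}

\begin{proof}
Statement (iv) says that $R_\kappa$ is Esakia representable. It suffices to show that all four statements fail when $\aleph_0\leq\kappa<\cc$, and hold when $\kappa=\cc$.

Let $\aleph_0\leq\kappa<\cc$. The root of $T_\kappa$ has two rootless directions, so (i) fails by Theorem~\ref{thm:nec}.

Suppose that $P_\kappa$ has a Priestley topology. Each $C_i$ is closed, being $\dn b_i\cap\dn b_i'$ or $\up b_i\cap\up b_i'$. Suppose instead that $R_\kappa$ has an Esakia topology. For each $j$, some clopen upset $U$ contains $m_j$ and no other maximal point, so $\dn m_j=\dn U$ is clopen. Again each $C_i$ is closed, because
\begin{align*}
C_0&=(\dn m_0\cap\dn m_2)\sm\dn m_3, & C_1&=(\dn m_0\cap\dn m_1)\sm\dn m_2,\\
C_2&=\dn m_0\cap\dn m_3, & C_3&=(\dn m_1\cap\dn m_2)\sm\dn m_0.
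\end{align*}
In both cases the order is closed. So the bijection $(\xi,n)\mapsto(\xi,n+1)$ from $C_i$ to $C_{i+1}$, with indices modulo $4$, has a closed graph and is a homeomorphism. Hence $(\xi,n)\mapsto(\xi,n+4)$ is a homeomorphism of the compact space $C_0$, and all its orbits are infinite. Let $K$ be a minimal nonempty closed union of orbits. As $\kappa<\cc$, the set $K$ has an isolated point. The orbit of this point is open in $K$, so it equals $K$ by minimality. Then $K$ is infinite, compact and discrete, which is impossible. Thus (ii)--(iv) fail.

Now let $\kappa=\cc$. The map $\alpha\mapsto\alpha+1$ on the $2$-adic integers $\ZZ_2$ has $\cc$ orbits, all infinite. So we may identify $C_i$ with $\ZZ_2\times\{i\}$ in such a way that $(\xi,n)\mapsto(\xi,n+1)$ becomes $(\alpha,i)\mapsto(\alpha,i+1)$ for $i<3$, and $(\alpha,3)\mapsto(\alpha+1,0)$. Give $P_\kappa$ and $R_\kappa$ the topology of these four Cantor spaces together with finitely many isolated points. Principal upsets are closed. The downset of a clopen set $U$ is a finite union of isolated points, sets $C_i$, and images of the sets $U\cap C_i$ under homeomorphisms between the $C_i$. So it is clopen, and (ii)--(iv) hold.

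For (i), let $\sigma$ be the shift on $2^\NN$, which deletes the first term. Order $\NN\times2^\NN$ by
\[
(h,\alpha)\leq(k,\beta)\iff h\geq k\text{ and }\alpha=\sigma^{h-k}(\beta).
\]
The upset of $(h,\alpha)$ is isomorphic to $B_h$, and each point has exactly one immediate predecessor. So every component is isomorphic to the countable poset $B$, and there are $\cc$ components. Adding a root gives $T_\cc$. Topologize it as the one-point compactification of $\NN\times2^\NN$, with the root at infinity. Principal upsets are closed. Let $U$ be a nonempty clopen set. As $\sigma$ sends clopen sets to clopen sets, $\dn U$ meets each level $\{h\}\times2^\NN$ in a clopen set. As $U$ contains a basic cylinder of some level, $\dn U$ contains the root and all but finitely many levels. Hence $\dn U$ is clopen, and $T_\cc$ is an Esakia space.
\end{proof}

\section{Consequences}

Conditions (F1) and (F3) are universal statements about subsets of $X$, while (F2) and (F4) quantify only over points and finite sets. Hence the Esakia representable forests with universe $\NN$ form a coanalytic set, and the criterion of Theorem~\ref{thm:main} is preserved under forcing. The situation changes at the first uncountable cardinal.

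\begin{Corollary}
No criterion whose truth is preserved in both directions under forcing can characterize, provably in \textup{ZFC}, any of the following among the posets of cardinality $\aleph_1$:
\begin{enumerate}[\normalfont(i)]
\item the Esakia representable trees;
\item the Esakia representable posets of depth two;
\item the prime spectra of commutative rings;
\item the image-finite posets $X$ for which $\Up(X)$ is a profinite completion.
\end{enumerate}
\end{Corollary}

\begin{proof}
Both CH and its negation can be forced without collapsing $\aleph_1$ \cite[Ch.~VII]{Ku}. Such extensions do not change the posets in Theorem~\ref{thm:CH}.
\end{proof}

In \cite{BBMS} it is shown that $\Up(X)$ is a profinite completion whenever $X$ is image-finite and its order dual is a forest. Theorem~\ref{thm:plain} gives the corresponding result for forests.

\begin{Corollary}
If $X$ is an image-finite forest, then $\Up(X)$ is a profinite completion.
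\end{Corollary}

\begin{proof}
Add a root to each component of $X$ that lacks one. Each nonempty chain of the resulting forest has a greatest element, and either a least element or a new root as its infimum. The new roots are the only singular points, and each has one direction. So the forest is plain. It has enough gaps, and hence is Esakia representable by Theorem~\ref{thm:plain}. Its points with finite upsets are exactly those of $X$.
\end{proof}

We end with examples that separate the conditions of Theorem~\ref{thm:main}. They use the poset $B$ of Section~\ref{sec:CH}. Below a common root, $B$ is a rootless direction. The finite trees realized in it are exactly the binary ones, and each of them is realized among the points incomparable with any given point of $B$.

\begin{Example}\label{ex:indep}
Each of the following countable complete trees violates exactly one of (F2)--(F4), and so is not Esakia representable.
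\begin{enumerate}[\normalfont(i)]
\item The tree $T_2$ violates only (F2).
\item Take a chain $x_0>x_1>\cdots$ with a least element added, and attach a copy of $B$ above each $x_n$ with $n\geq1$. This tree violates only (F3).
\item Place $B$ and a finite tree $Q$ side by side above a new root, where $Q$ consists of a root and three leaves. This tree violates only (F4), although $Q$ order-embeds into $B$ arbitrarily far down.
\end{enumerate}
More generally, if $Q$ in (iii) is an arbitrary finite tree, then the resulting tree is Esakia representable if and only if no point of $Q$ has more than two immediate successors.
\end{Example}

\end{document}
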